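# Natural boundaries for mixtures of classical and free independence

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the regularity theory of free convolution breaks down when free independence is mixed with classical independence. There is a selfadjoint polynomial in three commuting free semicircular families whose distribution has a smooth density on no subinterval of $(-2,2)$. For Haar unitaries, the whole support of the distribution can be a natural boundary for its Cauchy transform. We also give an explicit Cayley graph of a right-angled Artin group whose spectral density is of class $C^1$ on $(-2,2)$ and has a dense set of singularities there. Random walks with dense singularities exist on every finitely generated group containing $\mathbb F_2\times\mathbb F_2\times\mathbb Z$. The proofs use an expansion in free cumulants, subordination, and the two-constants theorem.

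## Introduction

In noncommutative probability, the distribution of a function of several random variables depends on the kind of independence imposed on them. We work in a tracial $W^*$-probability space $(\mathcal A,\tau)$. The distribution $\mu_T$ of a selfadjoint $T\in\mathcal A$ is determined by its Cauchy transform
$$G_T(z)=\tau\big((z-T)^{-1}\big)=\int_{\mathbb R}\frac{d\mu_T(u)}{z-u},\qquad z\in\mathbb C^+ .$$
Classical and free independence are the two extreme cases of the following notion.

**Definition 0.1.** Let $(\mathcal A_v)$ be unital subalgebras of $\mathcal A$, indexed by the vertices of a simple graph. They are *graph independent* if two conditions hold:

1. algebras at adjacent vertices commute;
2. $\tau(a_1\cdots a_n)=0$ whenever $a_j\in\mathcal A_{v_j}$, $\tau(a_j)=0$, and any two occurrences of a vertex $v$ in $v_1,\dots,v_n$ are separated by a vertex neither equal nor adjacent to $v$.

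This notion, also called $\Lambda$-freeness or $\varepsilon$-freeness, is due to Młotkowski [13]; see also [18]. The generators of a right-angled Artin group are graph independent Haar unitaries. Another example is given by *commuting free families*, that is, free families placed in different factors of a tensor product. These describe large random matrices acting on different tensor factors [5].

At both extremes, distributions are very regular. Belinschi [2] proved that the free convolution of two measures, neither a point mass, has a density which is analytic outside a closed null set. A polynomial in free Haar unitaries or free semicircular variables has an algebraic Cauchy transform, by work of Aomoto [1], Sauer [16], and Shlyakhtenko and Skoufranis [17]. If the same variables are classically independent, the Cauchy transform is holonomic [12]. In both cases it continues analytically through all but finitely many real points.

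Much less is known between the extremes; Bordenave [4] gives a recent account for groups. The closest earlier result is that of Garrabrant and Pak [7]. Answering a question of Kontsevich, they showed that return probabilities on a product of two free groups need not be P-recursive. Their argument is arithmetic and does not locate singularities. Dense sets of singularities do occur for the lamplighter group, where they come from atoms produced by torsion [8].

We prove that analyticity fails completely for mixed independence. Call $E\in\mathbb R$ a *singular point* of a measure if the measure does not have a $C^\infty$ density on any neighbourhood of $E$. The set of singular points is closed, and the Cauchy transform cannot be continued analytically through any of them. Let $\{x,s\}$, $\{y,t\}$, $\{b\}$ be commuting free families of standard semicircular variables, and put $w=\pi^2(x+y)+\pi$. Then, for almost all real $\lambda_0,\lambda_1$, every point of $[-2,2]$ is a singular point of the distribution of
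$$w^3-3w+b^2\big(\lambda_0+\lambda_1(s^2+t^2)\big).$$
For Haar unitaries we obtain polynomials for which every point of the spectrum is singular, as well as an explicit example with coefficients $0$ and $1$.

The paper has two chapters. The first concerns the coefficients of the perturbation series of $G_{H+\zeta V}$. For suitable $H$ and $V$ in two commuting free families, we show that these coefficients blow up at a dense set of points (Propositions 1.6 and 1.7). The phenomenon resembles the anomalies at rational energies of the one-dimensional Anderson model [9], [6].

Singularities of the terms of a series need not be singularities of its sum. This is a familiar obstacle, for instance for the Ising susceptibility [15]. In the second chapter we overcome it by making the coupling constant an independent random variable. Section 1 treats an explicit simple random walk by subordination (Theorem 2.4). Section 2 proves a general transfer theorem and deduces the results on commuting free families (Theorems 2.5 and 2.6).

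Two questions remain open: whether a singular continuous part can occur, and whether two commuting free families suffice to produce a natural boundary.

# Chapter 1. Resonances for commuting free families

In the first section we expand perturbation coefficients as sums over bipartite graphs and identify the terms whose graph is a single cycle. In the other two sections we show that these terms produce singularities which no other term can cancel.

## 1. Cauchy transforms and diagrams

We begin with the standard relation between a density and its Cauchy transform.

**Lemma 1.1.** *Let $G$ be the Cauchy transform of a probability measure $\mu$, and let $E\in\mathbb R$.*

1. *If $\mu$ has a $C^k$ density near $E$, then $G^{(k)}(E+i\eta)=O(\log(1/\eta))$ as $\eta\downarrow0$. If the density is $C^\infty$, every derivative of $G$ is bounded on $E+i(0,1]$.*
2. *If $G^{(k+1)}$ is bounded in $\mathbb C^+$ near $E$, then $\mu$ has a $C^k$ density near $E$.*

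*Proof.* For (1), let $f$ be the density multiplied by a smooth cutoff equal to $1$ near $E$. Up to a function analytic at $E$, we have $G^{(k)}(z)=\int f^{(k)}(u)(z-u)^{-1}du$. This gives the first assertion, and the second follows by integrating in $\eta$. In (2), the functions $G,\dots,G^{(k)}$ extend continuously to the real axis near $E$, and Stieltjes inversion applies. ∎

Let $H,V$ be selfadjoint, and put $R(z)=(z-H)^{-1}$. For $z\in\mathbb C^+$ and $|\zeta|\,\|V\|<\Im z$ we have
$$\tau\big((z-H-\zeta V)^{-1}\big)=\sum_{r\ge0}\zeta^rD_r(z),\qquad |D_r(z)|\le\frac{\|V\|^r}{(\Im z)^{r+1}},\tag{1.1}$$
where $D_r=\tau((RV)^rR)$. By traciality,
$$D_r=-\tfrac1rL_r',\qquad L_r(z)=\tau\big((VR(z))^r\big),\qquad r\ge1.\tag{1.2}$$

**Definition 1.2.** A real number $E$ is a *resonance* of $(H,V)$ if, for some $r\ge1$, the function $(z-E)L_r(z)$ has a finite nonzero limit as $z\to E$ in $\mathbb C^+$.

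We compute $L_r$ with free cumulants $\kappa_n$. Let $NC(r)$ be the set of noncrossing partitions of $\{1,\dots,r\}$, and let $K$ be the Kreweras complement, a bijection of $NC(r)$. For the following theorem we refer to [14, Theorem 14.4 and Proposition 11.15].

**Theorem 1.3.** *If $\{a_1,\dots,a_r\}$ is free from $\{b_1,\dots,b_r\}$, then*
$$\tau(a_1b_1\cdots a_rb_r)=\sum_{\mathcal P\in NC(r)}\kappa_{\mathcal P}[a_1,\dots,a_r]\;\tau_{K(\mathcal P)}[b_1,\dots,b_r].$$
*A cumulant of order at least two vanishes if one of its arguments is $1$.*

Consider a tensor product of two tracial $W^*$-probability spaces. In the first factor take a normal element $x$ and a selfadjoint $X$ free from $W^*(x)$. Take $y,Y$ in the second factor in the same way.

Let $Z_1,\dots,Z_r\in\{X,Y,1\}$ and $\mathcal P,\mathcal Q\in NC(r)$. Put $X_i=X$ if $Z_i=X$, and $X_i=1$ otherwise; define $Y_i$ similarly. The *weight* of $(Z,\mathcal P,\mathcal Q)$ is
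$$\kappa_{\mathcal P}[X_1,\dots,X_r]\;\kappa_{\mathcal Q}[Y_1,\dots,Y_r].$$
A triple of nonzero weight is called a *diagram*. Its *graph* $\mathcal G$ is a bipartite multigraph. The $x$-vertices are the blocks of $K(\mathcal P)$, and the $y$-vertices are the blocks of $K(\mathcal Q)$. Each $e\in\{1,\dots,r\}$ is an edge, joining the two blocks $e'\in K(\mathcal P)$ and $e''\in K(\mathcal Q)$ that contain it.

**Lemma 1.4.** *For continuous functions $k_1,\dots,k_r$, the trace $\tau(Z_1k_1(x,y)\cdots Z_rk_r(x,y))$ is the weighted sum, over all diagrams with letters $Z$, of*
$$I_{\mathcal G}=\mathbb E\prod_{e=1}^rk_e(\xi_{e'},\xi_{e''}).$$
*Here the $\xi_v$ are classically independent, distributed as $x$ at $x$-vertices and as $y$ at $y$-vertices.*

*Proof.* If each $k_e$ is a product of functions of one variable, apply Theorem 1.3 in each tensor factor. The general case follows by multilinearity and uniform approximation. ∎

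**Lemma 1.5.** *Let $r=2m\ge4$ and $\kappa_m(X)\kappa_m(Y)\ne0$. Exactly two diagrams have a graph with no multiple edges and no vertex of degree greater than two. In each of them the letters $X,Y$ alternate, the graph is a cycle of length $r$, and the weight is $\kappa_m(X)\kappa_m(Y)$.*

*Proof.* Indices are taken modulo $r$. If $X_i=1$, then $\{i\}$ is a block of $\mathcal P$, so the edges $i-1$ and $i$ have the same $x$-vertex. The analogous statement holds if $Y_i=1$. Thus a letter $1$ produces a double edge, and two equal consecutive letters produce a vertex of degree at least three.

The letters $X,Y$ must therefore alternate, which can happen in two ways. The degree bound forces
$$K(\mathcal P)=\{\{i-1,i\}:Z_i=Y\},\qquad K(\mathcal Q)=\{\{i-1,i\}:Z_i=X\}.$$
Hence the graph is a cycle. The partition $\mathcal P$ consists of one block containing all $m$ letters $X$, together with singletons, and similarly for $\mathcal Q$. This gives the weight. ∎

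We call these two diagrams *rings*.

## 2. Resonances for Haar unitaries

Let $x,s$ and $y,t$ be free generators of the two factors of $\mathbb F_2\times\mathbb F_2$. With the canonical trace of the group, put
$$H=xy+(xy)^{-1},\qquad V=s+s^{-1}+t+t^{-1}+x+x^{-1}.\tag{1.3}$$
For $z\in\mathbb C^+$, let $\rho=\rho(z)$ be the solution of $z=\rho+\rho^{-1}$ in the unit disk. Then $\Im\rho<0$ and
$$R(z)=\frac{\rho}{1-\rho^2}\sum_{n\in\mathbb Z}\rho^{|n|}x^ny^n.\tag{1.4}$$
The function $\rho$ continues analytically through $(-2,2)$ with nonzero derivative, and $\rho(2\cos\theta)=e^{-i\theta}$ for $0<\theta<\pi$. For $E\in(-2,2)$, let $\ell(E)\in\{3,4,\dots,\infty\}$ be the multiplicative order of $\rho(E)$.

**Proposition 1.6.** *Each $L_r$ continues meromorphically through $(-2,2)$. Let $E\in(-2,2)$ and $\ell=\ell(E)$.*

1. *If $r<\ell$, then $L_r$ is analytic at $E$. If $r\ge\ell$, it has a pole of order at most $r-\ell+1$ there.*
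2. *If $\ell$ is a finite multiple of $4$, then $L_\ell$ has a simple pole at $E$ with nonzero residue.*

*In particular, the resonances of $(H,V)$ are dense in $[-2,2]$.*

*Proof.* Apply Lemma 1.4 with $X=s+s^{-1}$ and $Y=t+t^{-1}$. The terms $x^{\pm1}$ of $V$ are treated as letters $1$, with $k_e=x^{\pm1}R$. By (1.4), each $I_{\mathcal G}$ equals $\rho^r(1-\rho^2)^{-r}$ times
$$F(\rho)=\sum_n\rho^{|n_1|+\dots+|n_r|}.$$
The sum is over those $n\in\mathbb Z^r$ for which $\sum_{e\ni v}n_e$ has a prescribed value at every vertex $v$.

We claim that $F$ is a polynomial divided by a product of factors $1-\rho^{|C|}$, where $C$ runs over simple cycles of $\mathcal G$. Split the sum according to whether each $n_e$ is nonnegative or negative, and write $n_e=m_e$ or $n_e=-1-m_e$ respectively. Orient $e$ from $e'$ to $e''$ in the first case, and oppositely in the second. Then $(m_e)$ runs over the nonnegative integer flows with a prescribed divergence.

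Every such flow is a sum of directed simple cycles and of a flow whose support contains no directed cycle. There are only finitely many flows of the latter kind. The span of all the flows is therefore a finitely generated graded module over a polynomial ring with one variable of degree $|C|$ for each directed simple cycle $C$. The Hilbert–Serre theorem proves the claim.

A pole at $\rho(E)$ thus requires a simple cycle whose length is divisible by $\ell$. This forces $r\ge\ell$. It also forces a spanning forest of $\mathcal G$ to have at least $\ell-1$ edges, so the cycle space has dimension $\delta\le r-\ell+1$. The number of terms of $F$ of degree at most $N$ is $O(N^\delta)$. Hence $|F(\rho)|=O((1-|\rho|)^{-\delta})$, which proves (1).

Let now $r=\ell=4j$. Only a graph which is a single cycle can contribute a pole at $E$. The cumulants of the arcsine law are $\kappa_{2j}(X)=2(-1)^{j-1}C_{j-1}$, where $C_n$ are the Catalan numbers. So Lemma 1.5 applies, and only the rings contribute. For a ring the constraints are $n_{e-1}+n_e=0$. The two rings together give
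$$8C_{j-1}^2\Big(\frac{\rho}{1-\rho^2}\Big)^{\ell}\,\frac{1+\rho^\ell}{1-\rho^\ell}.$$
This proves (2). ∎

## 3. Resonances for semicircular variables

Let $\{x,s\}$ and $\{y,t\}$ be commuting free families of standard semicircular variables. Fix a transcendental number $\lambda\ge3$, and put
$$H=w^3-3w,\qquad w=\lambda^2(x+y)+\lambda,\qquad V=s^2+t^2.\tag{1.5}$$
All free cumulants of $X=s^2$ and of $Y=t^2$ equal $1$. In place of counting lattice points we shall deform contours, following the classical criterion of Landau [11].

**Proposition 1.7.** *The resonances of the pair (1.5) include a dense subset of $[-2,2]$.*

*Proof.* For $E\in(-2,2)$, the equation $w^3-3w=E$ has three roots
$$2>w_1>1>w_2>-1>w_3>-2.$$
Their derivatives in $E$ have the signs $(\epsilon_1,\epsilon_2,\epsilon_3)=(+,-,+)$. So the ratio $(w_1-w_2)/(w_2-w_3)$ is continuous and strictly increasing, and it is rational for a dense set of $E$. Fix such an $E$, and write
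$$m_1(w_1-w_2)=m_3(w_2-w_3),\qquad m=m_1+m_3,$$
with $m_1,m_3$ coprime positive integers. Since also $\sum w_j=0$ and $\sum w_j^2=6$, the three roots are algebraic numbers. We show that $E$ is a resonance, with $r=2m$.

Continue the roots analytically near $E$, and put $\alpha_j(z)=(w_j(z)-\lambda)/\lambda^2$. Then $\epsilon_j\alpha_j(z)\in\mathbb C^+$ for $z\in\mathbb C^+$ near $E$. By partial fractions,
$$R(z)=\sum_{j=1}^3\frac{\alpha_j'(z)}{\alpha_j(z)-x-y}.$$
Lemma 1.4 expresses $L_{2m}$ as a weighted sum, over diagrams and labellings $e\mapsto j(e)\in\{1,2,3\}$, of $\prod_e\alpha'_{j(e)}(z)$ times
$$J(z)=\mathbb E\prod_e\big(\alpha_{j(e)}(z)-\xi_{e'}-\xi_{e''}\big)^{-1}.$$
Orient $e$ from $e'$ to $e''$ if $j(e)\ne2$, and oppositely if $j(e)=2$. Denote its tail by $e_-$ and its head by $e_+$. Change the sign of $\xi_v$ at all $y$-vertices, which preserves the joint distribution. With $\zeta_e=\epsilon_{j(e)}\alpha_{j(e)}$, we get
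$$J(z)=\prod_e\epsilon_{j(e)}\cdot\mathbb E\prod_e\big(\zeta_e(z)-\xi_{e_-}+\xi_{e_+}\big)^{-1}.\tag{1.6}$$
Call a term *resonant* if its graph is a directed cycle in which the labels $1,2,3$ occur $m_1,m,m_3$ times.

*Step 1. A nonresonant $J$ is bounded in $\mathbb C^+$ near $E$.*

Substitute $\xi_v=2\cos\phi_v$. The expectation becomes an integral over a torus against $\prod_v\pi^{-1}\sin^2\phi_v\,d\phi_v$. Put
$$h_e(\phi)=\zeta_e(E)-2\cos\phi_{e_-}+2\cos\phi_{e_+}.$$
We claim that at no point $\phi$ does a convex combination $\sum c_e\,dh_e(\phi)$, taken over edges with $h_e(\phi)=0$, vanish.

Suppose that one does. Then the flow $(c_e)$ is conserved at each vertex with $\xi_v\ne\pm2$. Its support therefore contains a directed simple cycle, or a directed simple path of positive length with $\xi=\pm2$ at both ends. Add the equations $h_e=0$ along this cycle or path. We obtain
$$\sum\epsilon_{j(e)}w_{j(e)}-\lambda\sum\epsilon_{j(e)}\in\{0,\pm4\lambda^2\}.$$
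As $\lambda$ is transcendental, both sums are zero. So the numbers of labels $1,2,3$ along the cycle or path form a positive integer multiple of $(m_1,m,m_3)$. There are only $2m$ edges, so it is the whole graph. By Lemma 1.5 it is a cycle, and the term is resonant. This contradiction proves the claim.

By separation of convex sets and a partition of unity, there is a smooth real vector field $\psi$ on the torus such that $dh_e(\psi)>0$ wherever $h_e=0$, for every $e$. Move the torus to $\phi+i\theta\psi(\phi)$, where $0\le\theta\le\theta_0$ and $\theta_0$ is small. Near $\{h_e=0\}$, the $e$-th denominator in (1.6) has imaginary part at least $c\theta+\Im\zeta_e(z)$, with $c>0$. Elsewhere it stays bounded away from zero if $z$ is close to $E$. By Stokes' theorem the deformation does not change the integral. At $\theta=\theta_0$ the integrand is bounded uniformly in $z$, which completes Step 1.

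*Step 2. The resonant terms.*

Number the edges along the directed cycle, modulo $2m$. Let $\sigma$ be the semicircle density. Its Fourier transform $\widehat\sigma(u)=\int e^{iu\xi}\sigma(\xi)\,d\xi$ is $O(|u|^{-3/2})$, hence integrable. Apply the formula $1/\zeta=-i\int_0^\infty e^{in\zeta}dn$ to each factor of (1.6). The signs cancel, and
$$J(z)=\int_{\mathbb R_+^{2m}}e^{i\sum n_e\zeta_e(z)}\prod_e\widehat\sigma(n_e-n_{e+1})\,dn .$$
The function $\Theta=\sum_e\zeta_e=m_1\alpha_1-m\alpha_2+m_3\alpha_3$ satisfies $\Theta(E)=0$ and $\Theta'(E)>0$. Write $n_e=n+u_e$ with $u_{2m}=0$, and integrate over $n\ge n_*=\max_e(-u_e)$. This gives
$$\Theta(z)J(z)=i\int_{\mathbb R^{2m-1}}e^{i\sum(u_e+n_*)\zeta_e(z)}\prod_e\widehat\sigma(u_e-u_{e+1})\,du .$$
The exponential has modulus at most one. By dominated convergence, followed by Fourier inversion in the variables $u_e-u_{e+1}$, $e<2m$,
$$\lim_{z\to E}\Theta(z)J(z)=i(2\pi)^{2m-1}\int_{\mathbb R}\prod_{e=0}^{2m-1}\sigma(\xi-S_e)\,d\xi,\qquad S_e=\sum_{f=1}^{e}\zeta_f(E).\tag{1.7}$$

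All resonant terms have weight $1$, the same factor $\prod_e\alpha'_{j(e)}$, and the same $\Theta$. The integrals in (1.7) are nonnegative. It remains to find one that is positive.

Label the edges of a ring in consecutive pairs. Use the pair $(1,2)$ if the current sum $S_e$ is nonpositive, and the pair $(3,2)$ otherwise. The pair required is always still available, because the $m_1$ pairs $(1,2)$ and the $m_3$ pairs $(3,2)$ have total zero. A pair changes the sum by less than $1/3$, and $|\alpha_j(E)|\le5/9$. Hence $|S_e|<1$ for all $e$, and the integrand in (1.7) is positive near $\xi=0$. ∎

# Chapter 2. Failure of regularity for graph independent variables

In this chapter we turn resonances into singular points. We multiply the perturbation by an independent variable which takes arbitrarily small values. The first section treats one example in detail. The second gives a general result, valid for almost all values of the coefficients.

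## 1. Singularities for a simple random walk

We shall use the subordination theorem of Voiculescu [19] and Biane [3], in the form proved in [2, Chapter 1]. Write $F_\mu=1/G_\mu$, and recall that $\Im F_\mu(z)>\Im z$ on $\mathbb C^+$ unless $\mu$ is a point mass.

**Theorem 2.1.** *For probability measures $\mu,\nu$ on $\mathbb R$ there are analytic maps $\omega_1,\omega_2\colon\mathbb C^+\to\mathbb C^+$ such that*
$$F_{\mu\boxplus\nu}(z)=F_\mu(\omega_1(z))=F_\nu(\omega_2(z))=\omega_1(z)+\omega_2(z)-z .$$

Let $M=10^6$ and $d=2M$; we have not tried to make $M$ small. Consider the right-angled Artin group
$$\Gamma=\Big(\big(\mathbb F(x,s)\times\mathbb F(y,t)\big)*\mathbb F(u_1,\dots,u_M)\Big)\times\langle c\rangle .$$
Let $S$ consist of the elements
$$(xy)^{\pm1},\qquad c^{\pm1}u_i^{\pm1},\qquad c^jx^{\pm1},\ c^js^{\pm1},\ c^jt^{\pm1}\quad(j=\pm1,\pm3,\pm7,\pm9),$$
with all choices of signs. This symmetric set generates the subgroup $\langle c^2,cu_i,cx,cs,c^{-1}y,ct\rangle$, which has index two and is isomorphic to $\Gamma$. So $T=\sum_{g\in S}g$ has the spectral measure of a Cayley graph of $\Gamma$.

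Take $H,V$ from (1.3), and put $W=\sum_i(u_i+u_i^{-1})$ and $b=c+c^{-1}$. Then
$$T=H+q(b)V+bW,\qquad q(b)=(c+c^{-1})(c^3+c^{-3})(c^5+c^{-5}).$$
Here $q$ is a polynomial with $q(b)=-15b^3+O(b^5)$. On $[-2,2]$ it satisfies
$$|q(b)|\le\min(4|b|,\,6b^2,\,15|b|^3).$$

We now regard $b$ as a real parameter. Put $A_b=H+q(b)V$ and $g(\omega,b)=G_{A_b}(\omega)$, and let $G_b$ be the Cauchy transform of the free sum $A_b+bW$. Then
$$G_T(z)=\int_{-2}^2G_b(z)\,\frac{db}{\pi\sqrt{4-b^2}}.\tag{2.1}$$
For $b\ne0$, let $\omega_b$ be the subordination function for which $G_b(z)=g(\omega_b(z),b)$.

**Lemma 2.2.** *Let $0<|b|\le2$ and $z\in\mathbb C^+$. Then*
$$\omega_b(z)=z-\Sigma_b(G_b(z)),\qquad\text{where}\quad\Sigma_b(G)=\frac{2db^2G}{1+\sqrt{1+4b^2G^2}}.$$
*If $|\Re z|\le2$, then $\Im\omega_b(z)\ge b^2$.*

*Proof.* Write $\omega=\omega_b(z)$, $G=G_b(z)$ and $\Sigma=z-\omega$. Let $\omega_2$ be the value at $z$ of the other subordination function. Put
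$$\vartheta=\frac1{d-1},\qquad a=|b|\sqrt{d-1},\qquad\varrho=\rho(\omega_2/a).$$
The operator $W$ has the spectral measure of the $d$-regular tree [10]. Thus $F_{bW}(\omega_2)=\omega_2-(1+\vartheta)a\varrho$, and Theorem 2.1 gives
$$\Sigma=(1+\vartheta)a\varrho,\qquad G=\frac{\varrho}{a(1-\vartheta\varrho^2)}=\frac{\varrho-\vartheta|\varrho|^2\overline\varrho}{a\,|1-\vartheta\varrho^2|^2}.\tag{2.2}$$
It follows that $\Sigma(1+\Sigma G/d)=db^2G$, and that $|bG|$ and $|\Sigma G/d|$ are less than $1/4$. Solving the quadratic equation gives the first assertion.

Formula (2.2) also shows that $\Re\Sigma$ and $\Re G$ have the same sign, and that
$$\Im\omega\ge|\Im\Sigma|\ge\tfrac12a^2|\Im G|.$$
Since $|\Im G|=\Im\omega\,\|(\omega-A_b)^{-1}\|_2^2$, we get $\|(\omega-A_b)^{-1}\|_2^2\le2/a^2$.

Put $\delta=6|q(b)|$, so that $\|A_b-H\|\le\delta$. If $\Re\omega>2+\delta$, then $\Re G>0$, and so $\Re z=\Re\omega+\Re\Sigma>2$. The same argument applies on the left. Hence $|\Re z|\le2$ implies $|\Re\omega|\le2+\delta$.

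Let $\omega'=\omega+i\delta$ and $v=\Im\omega'$. The resolvent identity gives
$$\|(\omega'-H)^{-1}\|_2\le2\|(\omega'-A_b)^{-1}\|_2\le2\|(\omega-A_b)^{-1}\|_2 .$$
The density of $H$ is at least $1/(2\pi)$ on $[-2,2]$. Moreover $|\omega'-u|^2\le5v^2$ for $u$ in a subinterval of length $\min(v,1)$. Therefore
$$\frac{\min(v,1)}{10\pi v^2}\le\frac8{a^2},$$
which yields $v\ge\min(7900b^2,88|b|)$. On the other hand, $\delta\le\min(36b^2,24|b|)\le v/2$. Thus $\Im\omega\ge v/2\ge b^2$. ∎

The next lemma uses the fixed point argument of [2].

**Lemma 2.3.** *Let $b_0>0$ and $k\ge0$. Then $G_b^{(k)}(z)$ is bounded for $b_0\le|b|\le2$, $|\Re z|\le2$ and $0<\Im z\le1$.*

*Proof.* By Theorem 2.1 and (2.2), $\omega_b(z)$ is a fixed point of
$$\Phi_{z,b}(\omega)=z-(1+\vartheta)\,a\,\rho\Big(\frac{z+g(\omega,b)^{-1}-\omega}{a}\Big).$$
The operator $A_b$ is not a scalar. So $\Phi_{z,b}$ is defined for real $z$ as well, and it maps $\mathbb C^+$ into a bounded subset of $\mathbb C^+$. By the Schwarz–Pick lemma, $|\Phi_{z,b}'|<1$ at any fixed point in $\mathbb C^+$.

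By Lemma 2.2, the triples $(z,b,\omega_b(z))$ under consideration lie in a compact set of such fixed points. On this set $|1-\Phi'_{z,b}|$ is bounded below, and each partial derivative of $\Phi$ and $g$ in $z$ and $\omega$ is bounded. Implicit differentiation completes the proof. ∎

We can now prove the main result of this section.

**Theorem 2.4.** *Let $T=\sum_{g\in S}g$, let $E\in(-2,2)$, and let $\ell=\ell(E)$.*

1. *If $3\ell\ge2k+6$, then $\mu_T$ has a $C^k$ density near $E$. In particular, $\mu_T$ has a $C^1$ density on $(-2,2)$, and for each $k$ this density is $C^k$ outside a finite set.*
2. *If $\ell$ is a finite multiple of $4$, the density is not of class $C^{3\ell/2-1}$ on any neighbourhood of $E$.*
3. *Every point of $[-2,2]$ is a singular point of $\mu_T$. Hence $G_T$ continues analytically through no point of this interval.*

*Proof.* Write $E=2\cos\theta$ with $0<\theta<\pi$, and put
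$$G_*=D_0(E)=\frac{-i}{2\sin\theta},\qquad\gamma=\frac d{2\sin\theta}.$$
Fix an integer $n$ with $3\le n\le\ell$. Below, $\varepsilon>0$ is small, $b_0>0$ is small in terms of $\varepsilon$, and $0<|b|\le b_0$. Implied constants do not depend on $b$ or on the complex variables.

*Step 1. Truncation.* Write $g=g_n+\mathcal E$, where
$$g_n(\omega,b)=\sum_{r<n}q(b)^rD_r(\omega).$$
By Proposition 1.6 and (1.2), $g_n$ is holomorphic near $(E,0)$. For each $r\ge n$ we also have $D_r(\omega)=O(|\omega-E|^{-(r-n+2)})$ near $E$.

Suppose that
$$|\omega-E|\le2\varepsilon,\qquad\Im\omega\ge b^2.\tag{2.3}$$
By (1.1), the terms with $r\ge3n+3$ have sum $O(|b|^{3n+1})$. Each of the finitely many terms with $n<r<3n+3$ is $O(|b|^{3n+1}|\omega-E|^{-2})$, because $|q(b)|/|\omega-E|\le15|b|$. Hence
$$\mathcal E(\omega,b)=q(b)^nD_n(\omega)+O\Big(\frac{|b|^{3n+1}}{|\omega-E|^2}\Big)=O(|b|^{3n-4}).\tag{2.4}$$

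*Step 2. Continuation of $G_b$ below the real axis.* Let
$$\Omega_b=\{z:|z-E|<\varepsilon,\ \Im z>-\gamma b^2/4\},\qquad B=\{G:|G-G_*|\le|G_*|/4\}.$$
On $B$ we have $\Sigma_b(G)=db^2G+O(b^4)$, and $-db^2G_*=i\gamma b^2$. So $\omega=z-\Sigma_b(G)$ satisfies (2.3) whenever $z\in\Omega_b$ and $G\in B$. By (2.4), we then have $|g(\omega,b)-G_*|<|G_*|/8$.

By Rouché's theorem, the equation
$$G=g(z-\Sigma_b(G),b)\tag{2.5}$$
has a unique solution in $B$, and this solution is analytic in $z\in\Omega_b$. For $z$ near $E+i\varepsilon/2$, the value $G_b(z)=D_0(z)+O(|b|)$ lies in $B$, and it solves (2.5) by Lemma 2.2. The solution is therefore an analytic continuation of $G_b$ to $\Omega_b$. We keep the notation $G_b$ and $\omega_b$ there.

If $g$ is replaced by $g_n$ in (2.5), the implicit function theorem gives a solution $G^\circ(z,b)$, holomorphic near $(E,0)$, with $G^\circ(E,0)=G_*$. Subtract the two equations and use $\Sigma_b'=O(b^2)$ on $B$. We obtain
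$$\Delta_b(z):=G_b(z)-G^\circ(z,b)=\mathcal E(\omega_b(z),b)\,\big(1+O(b^2)\big),\qquad z\in\Omega_b.\tag{2.6}$$
By (2.1) and Lemma 2.3, for every $j$ and for $z\in\mathbb C^+$ near $E$,
$$G_T^{(j)}(z)=\int_{-b_0}^{b_0}\Delta_b^{(j)}(z)\,\frac{db}{\pi\sqrt{4-b^2}}+O(1).\tag{2.7}$$

*Step 3. Proof of (1).* Choose $n$ with $3n\ge2k+6$. Cauchy's estimate on disks of radius $b^2$, together with (2.4) and (2.6), gives
$$\Delta_b^{(k+1)}(z)=O(|b|^{3n-6-2k})=O(1)$$
for $z\in\mathbb C^+$ near $E$. Now apply (2.7) and Lemma 1.1.

*Step 4. Proof of (2).* Take $n=\ell$. By Proposition 1.6, $D_\ell$ has a pole of order exactly two at $E$. Since $G_b(z)=G_*+O(|z-E|+|b|)$, we have on $\Omega_b$
$$\omega_b(z)-E=(z-E+i\gamma b^2)\,\big(1+O(|z-E|+|b|)\big).$$
So (2.4) and (2.6) give, with a constant $A\ne0$,
$$\Delta_b(z)=\frac{A\,b^{3\ell}}{(z-E+i\gamma b^2)^2}\,\big(1+O(|z-E|+|b|)\big).$$
Let $k=3\ell/2-1$, and let $\eta>0$ be small. The disk with centre $E+i\eta$ and radius $(\eta+\gamma b^2)/8$ lies in $\Omega_b$. Cauchy's formula on this disk gives, with $A'\ne0$,
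$$\Delta_b^{(k)}(E+i\eta)=\frac{A'\,b^{3\ell}}{(\eta+\gamma b^2)^{3\ell/2+1}}\,\big(1+O(\eta+|b|)\big).$$
Insert this in (2.7). The exponent $3\ell$ is even, so the substitution $b=\sqrt\eta\,u$ shows that the main term is asymptotic to a nonzero multiple of $\eta^{-1/2}$. The error terms contribute $O(\log(1/\eta))$. By Lemma 1.1, the density is not $C^k$ near $E$.

The points in (2) are dense in $[-2,2]$, which proves (3). ∎

In particular, the generating function of the return probabilities of this simple random walk cannot be continued through any real point $u$ with $|u|\ge|S|/2$. It is not holonomic, since holonomic functions have only finitely many singularities.

## 2. Singularities for generic polynomials in commuting free families

In Section 1, the free summand $bW$ moved the spectral parameter into the region where the perturbation series converges. Here we achieve the same effect by giving a coefficient an imaginary value. We then return to real coefficients by a two-constants argument, modelled on Hartogs' lemma.

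**Theorem 2.5.** *Let $E$ be a resonance of $(H,V)$. Let $p\in\mathcal A$ be normal, commuting with and classically independent of $W^*(H,V)$. Assume that near $0$ the distribution $\nu$ of $p^*p$ has a density asymptotic to a positive multiple of $\beta^{-1/2}$. Let $\mathcal V$ be a finite-dimensional real space of selfadjoint elements of $\mathcal A$ containing $1$ and $V$.*

*Then, for Lebesgue almost every $U\in\mathcal V$, the point $E$ is a singular point of the distribution of $H+p^*Up$.*

*Proof.* Choose a basis $U_1,\dots,U_n$ of $\mathcal V$ consisting of positive elements with sum $1$; small perturbations of $1/n$ will do. For $k\ge0$, $0<\eta\le1$, and $\lambda\in\mathbb C^n$ with all $\Im\lambda_j\le0$, put
$$f_{k,\eta}(\lambda)=\partial_z^k\,\tau\Big(\big(z-H-\textstyle\sum_j\lambda_j\,p^*U_jp\big)^{-1}\Big)\Big|_{z=E+i\eta}.$$
The operator being inverted has imaginary part at least $\eta$. So $f_{k,\eta}$ is continuous, holomorphic in the interior, and bounded by $k!\,\eta^{-k-1}$. Subharmonicity in each variable gives, at interior points,
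$$\log|f_{k,\eta}(\lambda)|\le\int_{\mathbb R^n}\log|f_{k,\eta}|\,dP_\lambda,\tag{2.8}$$
where $P_\lambda$ is the product of the Poisson measures of the $\lambda_j$.

Let $\mathcal B$ be the Borel set of those $\lambda\in\mathbb R^n$ for which $\sup_\eta|f_{k,\eta}(\lambda)|<\infty$ for every $k$. By Lemma 1.1, it suffices to show that $\mathcal B$ is null. Suppose that it is not.

Let $\lambda(\zeta)$ be the coordinate vector of $-i+\zeta V$. Fix $\zeta_0>0$ so small that $\zeta_0\|V\|<1$ and $P_{\lambda(\zeta)}\ge\frac12P_{\lambda(0)}$ for $|\zeta|\le\zeta_0$. Put $\theta=P_{\lambda(0)}(\mathcal B)/4>0$. For each $k$ there is $C_k\ge1$ such that $\sup_\eta|f_{k,\eta}|\le C_k$ on a set of $P_{\lambda(0)}$-measure at least $2\theta$. By (2.8),
$$|f_{k,\eta}(\lambda(\zeta))|\le C_k\,\big(k!\,\eta^{-k-1}\big)^{1-\theta},\qquad|\zeta|\le\zeta_0.\tag{2.9}$$
The number $\theta$ does not depend on $k$.

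By independence and (1.1), the coefficient of $\zeta^r$ in $f_{k,\eta}(\lambda(\zeta))$ is
$$c_{r,k}(\eta)=\int\beta^r\,D_r^{(k)}\big(E+i(\eta+\beta)\big)\,d\nu(\beta).$$
Cauchy's estimate and (2.9) give
$$c_{r,k}(\eta)=O\big(\eta^{-(1-\theta)(k+1)}\big).\tag{2.10}$$

Now take $r$ as in Definition 1.2. By (1.2) and Cauchy's formula on the disks $|z-E-iv|\le v/2$, we have
$$D_r^{(k)}(E+iv)\sim A_k\,v^{-k-2}\quad(v\downarrow0),\qquad A_k\ne0 .$$
Let $k\ge r$. Values of $\beta$ bounded away from zero contribute $O(1)$ to $c_{r,k}(\eta)$. For the others, substitute $\beta=\eta u$ and use dominated convergence. We obtain
$$c_{r,k}(\eta)\sim A_k'\,\eta^{\,r-k-3/2}\int_0^\infty\frac{u^{r-1/2}}{(1+u)^{k+2}}\,du,\qquad A_k'\ne0 .$$
This contradicts (2.10) as soon as $\theta(k+1)>r$. ∎

We are ready to prove the main result on commuting free families.

**Theorem 2.6.**

1. *Let $\{x,s\}$, $\{y,t\}$, $\{b\}$ be commuting free families of standard semicircular variables, and let $H$ be as in (1.5). For almost all $(\lambda_0,\lambda_1)\in\mathbb R^2$, every point of $[-2,2]$ is a singular point of the distribution of*
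$$H+b^2\big(\lambda_0+\lambda_1(s^2+t^2)\big).$$
2. *There is a selfadjoint $T\in\mathbb R[\mathbb F_2\times\mathbb F_2\times\mathbb Z]$ with spectrum $[-2,2]$ such that every point of the spectrum is a singular point of $\mu_T$. Thus $G_T$ is analytic on $\mathbb C\setminus[-2,2]$ and cannot be continued through any point of $[-2,2]$, from either side.*
3. *Let $\Lambda$ be a finitely generated group containing $\mathbb F_2\times\mathbb F_2\times\mathbb Z$. There is a symmetric probability measure on $\Lambda$, with finite generating support, such that every point of some interval around $0$ is a singular point of its spectral measure.*

*Proof.* In each case we apply Theorem 2.5 at a countable dense set of resonances in $[-2,2]$ and discard the union of the exceptional null sets. Part (1) then follows from Proposition 1.7, with $p=b$ and $\mathcal V=\operatorname{span}\{1,s^2+t^2\}$.

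For the other two parts, take $H,V$ from (1.3) and use Proposition 1.6. Let $c$ generate the factor $\mathbb Z$, and put $p=(1+c)/2$. The density of $p^*p$ is $1/(\pi\sqrt{\beta(1-\beta)})$ on $(0,1)$.

For (2), let $\mathcal V=\operatorname{span}\{1,V,H\}$. The condition $\|U+H\|<2$ defines a nonempty open subset of $\mathcal V$. For $U$ in this set, the operator
$$T=H+p^*Up=(1-p^*p)H+p^*p\,(U+H)$$
has norm at most $2$, because $p$ is central. For almost every such $U$, all points of $[-2,2]$ are singular, and hence belong to the spectrum.

For (3), choose a finite symmetric generating set of $\Lambda$ containing $1,x,s,t$. Let $\mathcal V$ be the space of real symmetric combinations of its elements. Those $U$ whose coefficients are all positive form a nonempty open subset of $\mathcal V$. For such $U$, the element $H+p^*Up$ has nonnegative coefficients and generating support. Choose a nonexceptional $U$ and divide by the sum of the coefficients. ∎

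Part (3) applies, for example, to $SL_n(\mathbb Z)$ and to the braid groups $B_n$, for $n\ge6$.
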